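# Motion of cavity solitons under delayed feedback far from the drift threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional localized structures of light in an optically injected vertical-cavity surface-emitting laser (VCSEL) with delayed feedback. The structure is assumed to be linearly stable without feedback, and the feedback rate $\eta$ is assumed small. We show that one function, independent of the delay $\tau$, determines all nearby uniformly moving structures. We then construct a Lyapunov functional for the full field–carrier equations, valid for $\eta^2\tau$ below a constant. This range extends beyond the drift threshold $\eta\tau\sim1$ by a factor of order $1/\eta$. Throughout it, every solution starting near the soliton tends to rest or to a constant velocity, and the stable speeds correspond to the minima of a scalar potential. This gives the threshold for the existence of stable motion, which need not coincide with the drift instability threshold. Finally, we find the thresholds of two instabilities of straight motion at delays of order $\eta^{-2}$.

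## 1. Introduction

Localized structures (LS) of light, or cavity solitons, can be written and erased in broad area semiconductor resonators [1]. Their mobility is the basis of all-optical delay lines [2]. Delayed feedback sets an LS in motion without any imposed gradient, as was shown for the Swift–Hohenberg equation in [3,4]. For the VCSEL, Pimenov et al. [5] and Vladimirov et al. [6] found how the drift threshold depends on the feedback phase and the carrier relaxation rate. They obtained the speed just above threshold, and [6] gives a cubic normal form for it. These results rest on formal expansions in the velocity and require the displacement during one delay to be small.

Later work on lasers with a saturable absorber gave a general solvability condition for drift. It also revealed a long-delay modulational instability and, numerically, zigzagging solitons [7,8]. An approximate delay equation for the position of an LS was used in [9] to describe depinning. Related equations describe particles repelled by their own past position, for which the speed relation $v=F(v\tau)$ is known [10,11]. In [10] the moving state was found to be marginally stable in the linear approximation, and convergence to it was observed numerically. In one dimension the particle model reduces to the equation of Cooke and Yorke, whose bounded solutions tend to constants [12]. To our knowledge, neither convergence nor nonlinear stability of the delay-induced motion has been established for the field equations.

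Here we prove both for the two-dimensional VCSEL model, without truncation and without assuming a small displacement. We use the standard splitting of a solution into position and shape [13] and the Łojasiewicz convergence argument [14]. The new ingredient is a Lyapunov functional that controls the position and the shape together over many soliton widths of displacement.

In Sec. 2 we state the model and the assumptions. In Sec. 3 we find the moving LS, and in Sec. 4 we prove convergence. Stability is determined in Sec. 5, and longer delays are treated in Sec. 6. Section 7 concludes.

## 2. Model equations

The field envelope $E$ and the carrier density $N$ obey [6]

$$
\begin{aligned}
\partial_tE&=-(\mu+i\theta)E+2C(1-i\alpha)(N-1)E+E_i-\eta e^{i\varphi}E(t-\tau)+i\nabla^2E,\\
\partial_tN&=-\gamma\left[N-I+(N-1)|E|^2-d\nabla^2N\right]
\end{aligned}\tag{1}
$$

on the plane $\mathbf x=(x_1,x_2)$. Here $\mu$ and $\theta$ are the cavity loss and detuning, $C$ is the bistability parameter, and $\alpha$ is the linewidth enhancement factor. The injected field and current are $E_i$ and $I$. The constants $\gamma,d>0$ describe carrier relaxation and diffusion. The feedback has rate $\eta>0$, phase $\varphi$ and delay $\tau>0$.

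For $U=(\operatorname{Re}E,\operatorname{Im}E,N)^T$, Eqs. (1) read

$$
\partial_tU=D\nabla^2U+R(U)-\eta BU_\tau,\qquad
D=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&\gamma d\end{pmatrix},\quad
B=\begin{pmatrix}\cos\varphi&-\sin\varphi&0\\ \sin\varphi&\cos\varphi&0\\0&0&0\end{pmatrix}.
$$

The function $R$ is a cubic polynomial, and a subscript $\tau$ means evaluation at $t-\tau$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product, $\|\cdot\|$ for the norm of $H^2(\mathbb R^2)$, and $T_{\mathbf w}u=u(\cdot+\mathbf w)$.

**Assumption.** At $\eta=0$ there is a homogeneous state $U_0$ with $R'(U_0)$ invertible, and an axially symmetric stationary LS $U_0+S$ with $0\ne S\in H^2$. This LS is linearly stable up to translations. That is, $L=D\nabla^2+R'(U_0+S)$ satisfies

$$
\|e^{tL}-P\|_{L^2\to L^2}\le Me^{-\nu t},\qquad Pu=\sum_{j=1}^2\langle\Psi_j,u\rangle\,\partial_jS,\qquad\langle\Psi_j,\partial_kS\rangle=\delta_{jk},\tag{2}
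$$

for some $M,\nu>0$.

A stable LS in the absence of feedback is also the starting point of [5,6]. Below, $\eta\le\eta_0$ is small. The number $\eta_0$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on the feedback-free problem, except in Sec. 6.

By (2), $P$ commutes with $L$, rotations and reflections, and $L^\dagger\Psi_j=0$. In particular, $P$ annihilates axially symmetric functions. Elliptic regularity puts $S$ and $\Psi_j$ in every $H^s$. With $\Pi=1-P$, the map $L:\Pi H^2\to\Pi L^2$ is invertible. Estimate (2) also holds in $H^2$, whose norm is equivalent to the graph norm of $L$.

The background continues to a solution $U_\eta=U_0+O(\eta)$ of $R(U_\eta)=\eta BU_\eta$. The deviation $u=U-U_\eta$ satisfies

$$
\partial_tu=D\nabla^2u+R_\eta(u)-\eta Bu_\tau,\qquad R_\eta(u)=R(U_\eta+u)-R(U_\eta).\tag{3}
$$

Since $H^2$ is an algebra, the method of steps gives a unique local solution for each history in $C([-\tau,0],H^2)$. It depends continuously on the history, is continuous in $H^2$, and is continuously differentiable in $L^2$ for $t\ge0$.

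Define $n(z)$ by $D\nabla^2(S+z)+R_\eta(S+z)=Lz+n(z)$. Then $Pn(0)=0$, and for $\|z\|,\|z'\|\le1$

$$
\|n(z)\|\lesssim\eta+\|z\|^2,\qquad\|n(z)-n(z')\|\lesssim(\eta+\|z\|+\|z'\|)\|z-z'\|.\tag{4}
$$

If $u$ is close to a translate of $S$, the equations $\langle\Psi_j(\cdot-\mathbf r),u\rangle=0$ define its position $\mathbf r$ by the implicit function theorem. The position is a smooth function of $u\in L^2$, and

$$
T_{\mathbf r}u=S+z,\qquad Pz=0,
$$

with $z$ small. We call a history *admissible* if $\|z(t)\|\le\delta_0$ on $[-\tau,0]$, where $\delta_0$ is a small constant independent of $\eta,\varphi,\tau$. The initial path $\mathbf r(t)$ may be any continuous curve.

## 3. Velocity of moving LS

We treat the displacement during one delay, or *lag*, as a free parameter $\mathbf w\in\mathbb R^2$, and seek a profile $W$ and a vector $\mathbf V$ such that

$$
D\nabla^2W+R_\eta(W)+\mathbf V\cdot\nabla W-\eta BT_{\mathbf w}W=0.\tag{5}
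$$

This equation does not contain $\tau$. A function $W(\mathbf x-\mathbf Vt)$ solves (3) exactly when (5) holds with $\mathbf w=\tau\mathbf V$.

With $W=S+Z$ and $PZ=0$, Eq. (5) becomes

$$
LZ+\mathbf V\cdot\nabla S=-n(Z)-\mathbf V\cdot\nabla Z+\eta BT_{\mathbf w}(S+Z).\tag{6}
$$

The left side is an isomorphism from $\Pi H^2\times\mathbb R^2$ to $L^2$. On the ball $\|Z\|+|\mathbf V|\le\delta_1$, the right side has size $O(\eta+\delta_1^2)$ and Lipschitz constant $O(\eta+\delta_1)$. These bounds are uniform in $\mathbf w$, because $T_{\mathbf w}$ is an isometry. For a small fixed $\delta_1$, the contraction principle gives a unique solution $Z(\mathbf w),\mathbf V(\mathbf w)$ in the ball, and this solution is $O(\eta)$. Elliptic regularity gives $Z=O(\eta)$ in each $H^s$.

The map $(\mathbf w,Z)\mapsto T_{\mathbf w}Z$ is $C^1$ from $\mathbb R^2\times H^2$ to $L^2$. The solution is therefore $C^1$ in $\mathbf w$, and

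$$
A\,\partial_{w_j}Z+\partial_{w_j}\mathbf V\cdot\nabla W=\eta BT_{\mathbf w}\partial_jW,\qquad
A=D\nabla^2+R_\eta'(W)+\mathbf V\cdot\nabla-\eta BT_{\mathbf w}.\tag{7}
$$

The left side of (7) is an $O(\eta)$ perturbation of the same isomorphism. Each further differentiation in $\mathbf w$ leaves this operator unchanged and costs one spatial derivative on the right. By induction and elliptic regularity, $Z$ and $\mathbf V$ are smooth in $\mathbf w$, and each of their derivatives is $O(\eta)$ uniformly in $\mathbf w$.

By uniqueness, $\mathbf V$ is equivariant under rotations and reflections. Hence

$$
\mathbf V(\mathbf w)=V(\ell)\,\mathbf w/\ell,\qquad\ell=|\mathbf w|,
$$

with $V$ smooth, odd and bounded. Projecting (6) onto $\Psi_1$ and using (4), we find

$$
V(\ell)=\eta F(\ell)+O(\eta^2),\qquad F(\ell)=\langle\Psi_1,BS(\cdot+\ell\mathbf e_1)\rangle.\tag{8}
$$

This holds uniformly in $\ell$, and likewise for each derivative.

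The function $V$ is analytic for $\ell>0$. To see this, fix $\ell_1>0$, and put $\mathbf w=\xi\ell_1\mathbf e_1$ and $W(\mathbf x)=\tilde W(\mathbf x/\xi)$. Equation (5) becomes

$$
\xi^{-2}D\nabla^2\tilde W+R_\eta(\tilde W)+\xi^{-1}\mathbf V\cdot\nabla\tilde W-\eta BT_{\ell_1\mathbf e_1}\tilde W=0.
$$

The shift is now fixed, so the equation is analytic in $(\tilde W,\mathbf V,\xi)$. Under the constraint $P\tilde W=0$, its linearization at $\xi=1$ is the invertible operator in (7). It therefore has an analytic solution near $\xi=1$. After undoing the scaling, a small translation restores $PW=0$ without changing $\mathbf V$. By uniqueness this is the solution found above.

Finally, for any uniformly moving solution with $\|Z\|\le\delta_0$, the projection of (6) gives $|\mathbf V|\lesssim\eta+\delta_0^2$. It thus lies in the ball of uniqueness. We have proved the following.

**Result 1.** *For $\eta\le\eta_0$, every phase and every delay, the admissible resting and uniformly moving LS correspond, up to translation and rotation, to the roots $\ell\ge0$ of*

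$$
\ell=\tau V(\ell).\tag{9}
$$

*Their speeds are $v=\ell/\tau$. All moving branches are thus given parametrically by $v=V(\ell)$ and $\tau=\ell/V(\ell)$, on the set where $V>0$.*

The roots of (9) are the critical points of the potential

$$
\Phi(\ell)=\frac{\ell^2}{2\tau}-\int_0^\ell V(s)\,ds.\tag{10}
$$

Since $V$ is bounded, $\Phi$ and $\Phi'$ tend to $+\infty$ with $\ell$. By analyticity, the positive roots are then isolated and have finite multiplicity.

To compare with [6], write $S=(S_1,S_2,S_3)^T$ and $\Psi_1\propto(\psi_1^\dagger,\psi_2^\dagger,\gamma^{-1}\psi_3^\dagger)^T$. The coefficients used there are

$$
a=\langle\psi_1^\dagger,\partial_1S_2\rangle-\langle\psi_2^\dagger,\partial_1S_1\rangle,\quad
b=\langle\psi_3^\dagger,\partial_1S_3\rangle,\quad
c=\langle\psi_1^\dagger,\partial_1S_1\rangle+\langle\psi_2^\dagger,\partial_1S_2\rangle,
$$

together with $f$ and $g$, which are $a$ and $c$ with $\partial_1$ replaced by $\partial_1^3$. We obtain

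$$
F'(0)=\frac{c\cos\varphi-a\sin\varphi}{c+b/\gamma},\qquad F'''(0)=\frac{g\cos\varphi-f\sin\varphi}{c+b/\gamma}.\tag{11}
$$

A moving branch leaves the resting one at $\tau V'(0)=1$. To leading order this is $\eta\tau F'(0)=1$, the threshold of [5,6]. If $V'''(0)\neq0$, the next Taylor term gives the square root law $v^2\simeq6[1-\tau V'(0)]/[\tau^3V'''(0)]$. The threshold and the speed near it therefore involve only the first two Taylor coefficients of $V$.

## 4. Relaxation to uniform motion

Consider now any admissible history, and let $\mathbf w(t)=\mathbf r(t)-\mathbf r(t-\tau)$. Equation (3) becomes

$$
\partial_tz=Lz+\dot{\mathbf r}\cdot\nabla(S+z)+n(z)-\eta BT_{\mathbf w}(S+z_\tau).\tag{12}
$$

**Shape estimate.** Diffraction does not smooth the field, so the term $\dot{\mathbf r}\cdot\nabla z$ needs care. On $\Pi H^2$ we use the equivalent squared norm

$$
\mathcal N(z)=\|z\|^2+M_1\int_0^\infty\|e^{sL}z\|^2ds,
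$$

and denote its bilinear form by $\mathcal N(\cdot,\cdot)$. The operator $D\nabla^2$ is dissipative, so we can choose $M_1$ with $2(z,Lz)_{H^2}\le(M_1-1)\|z\|^2$. Then $2\mathcal N(z,Lz)\le-\|z\|^2$ for smooth $z$.

Since $\partial_j$ is skew-symmetric,

$$
\mathcal N(z,\Pi\partial_jz)=-(z,P\partial_jz)_{H^2}+M_1\int_0^\infty\big(e^{sL}z,[e^{sL}-P,\partial_j]z\big)_{H^2}ds.
$$

The commutators $[L,\partial_j]$ and $[P,\partial_j]$ are bounded on $H^2$, and

$$
[e^{sL},\partial_j]=\int_0^se^{(s-s')L}[L,\partial_j]e^{s'L}ds'
$$

has norm $O(s)$. As $e^{sL}z$ decays exponentially, $|\mathcal N(z,\Pi\partial_jz)|\lesssim\|z\|^2$.

Consequently, if $\partial_tz=Lz+\mathbf p(t)\cdot\Pi\nabla z+q$ with $Pz=Pq=0$ and $|\mathbf p|$ small, then

$$
\frac{d}{dt}\mathcal N(z)\le-\frac12\|z\|^2+M_2\|q\|^2.\tag{13}
$$

All differential inequalities are understood in integrated form. In that form (13) extends to $H^2$ solutions by approximating the initial value and $q$. The approximation is valid because, in each $H^s$, this linear equation is a bounded perturbation of $\partial_tz=D\nabla^2z+\mathbf p(t)\cdot\nabla z+q$.

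While $z$ and $z_\tau$ are small, applying $P$ to (12) gives $|\dot{\mathbf r}|\lesssim\eta+\|z\|^2$. Applying $\Pi$ gives (13) with $\|q\|\lesssim\eta+\|z\|^2$. Hence, for some $\nu_1>0$,

$$
\|z(t)\|\lesssim e^{-\nu_1t}\|z(0)\|+\eta.\tag{14}
$$

For small $\delta_0$ and $\eta_0$, a continuity argument shows that the solution is global and satisfies (14), whatever the delay. After some time $t_0\ge2\tau$ we have

$$
\|z\|+|\dot{\mathbf r}|\lesssim\eta.\tag{15}
$$

If $\|z(0)\|\lesssim\eta$, then (15) holds from $t=0$.

**Lyapunov functional.** We measure the solution against the profile and velocity that belong to its current lag:

$$
y=z-Z(\mathbf w),\qquad\boldsymbol\beta=\dot{\mathbf r}-\mathbf V(\mathbf w).
$$

Subtracting (6) from (12) gives the exact equation

$$
\partial_ty=Ly+\dot{\mathbf r}\cdot\nabla y+\boldsymbol\beta\cdot\nabla W+\rho-\dot{\mathbf w}\cdot\partial_{\mathbf w}Z,\tag{16}
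$$

$$
\rho=n(z)-n(Z(\mathbf w))-\eta BT_{\mathbf w}\left[y_\tau+Z(\mathbf w_\tau)-Z(\mathbf w)\right].
$$

Set

$$
m=\frac1\tau\int_{t-\tau}^t|\dot{\mathbf w}|^2ds,\qquad\mathcal D=|\dot{\mathbf w}|^2+m+\|y\|^2+\|y_\tau\|^2.
$$

The Cauchy–Schwarz inequality gives $|\mathbf w-\mathbf w_\tau|\le\tau\sqrt m$. Together with (4), (15) and $\partial_{\mathbf w}Z=O(\eta)$, this bounds $\rho$. Applying $P$ to (16) removes $\partial_ty$, $Ly$ and the last term, and leaves $|\boldsymbol\beta|\lesssim\eta\|y\|+\|\rho\|$. Thus

$$
\|\rho\|+|\boldsymbol\beta|\lesssim\eta(\|y\|+\|y_\tau\|)+\eta^2\tau\sqrt m.\tag{17}
$$

Applying $\Pi$ to (16) shows that $y$ obeys (13) with $q=\Pi(\boldsymbol\beta\cdot\nabla W+\rho)-\dot{\mathbf w}\cdot\partial_{\mathbf w}Z$. By (17),

$$
|\boldsymbol\beta|^2+\|q\|^2\lesssim(\eta^2+\eta^4\tau^2)\,\mathcal D.\tag{18}
$$

To control the position we introduce

$$
\mathcal H=\frac12\int_{t-\tau}^t|\dot{\mathbf r}|^2ds-\int_0^{|\mathbf w|}V(s)\,ds
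=\Phi(|\mathbf w|)+\frac12\int_{t-\tau}^t\Big|\dot{\mathbf r}(s)-\frac{\mathbf w(t)}\tau\Big|^2ds.
$$

The two forms agree because $\mathbf w/\tau$ is the mean of $\dot{\mathbf r}$ over the last delay interval. The radial field $\mathbf V$ is the gradient of $\int_0^{|\mathbf w|}V$, and $\dot{\mathbf w}=\dot{\mathbf r}-\dot{\mathbf r}_\tau$. Therefore

$$
\dot{\mathcal H}=\tfrac12\left(|\dot{\mathbf r}|^2-|\dot{\mathbf r}_\tau|^2\right)-(\dot{\mathbf r}-\boldsymbol\beta)\cdot\dot{\mathbf w}
=-\tfrac12|\dot{\mathbf w}|^2+\boldsymbol\beta\cdot\dot{\mathbf w}
\le-\tfrac14|\dot{\mathbf w}|^2+|\boldsymbol\beta|^2.
$$

Now define

$$
\mathcal L=\mathcal H+\mathcal N(y)+\int_{t-\tau}^t\left[\frac14\|y(s)\|^2+\frac{s-t+\tau}{8\tau}|\dot{\mathbf w}(s)|^2\right]ds.\tag{19}
$$

Then $\mathcal L\ge\Phi(|\mathbf w|)$, and

$$
\dot{\mathcal L}\le-\tfrac18\left(|\dot{\mathbf w}|^2+m\right)-\tfrac14\left(\|y\|^2+\|y_\tau\|^2\right)+|\boldsymbol\beta|^2+M_2\|q\|^2.
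$$

By (18), there is a constant $\Theta_0>0$ such that

$$
\dot{\mathcal L}\le-\mathcal D/16\qquad\text{whenever}\quad\eta\le\eta_0,\quad\eta^2\tau\le\Theta_0.\tag{20}
$$

**Convergence of the speed.** In the rest of this section, $K$ denotes constants that may depend on the feedback parameters and the solution. By (20), $\mathcal L$ has a limit, $\mathbf w$ is bounded, and

$$
J(t):=\int_{t-\tau}^t\mathcal D\,ds\le16\left[\mathcal L(t-\tau)-\mathcal L(t)\right]\to0.\tag{21}
$$

We have the identity

$$
\int_{t-\tau}^t|\dot{\mathbf r}(s)-\mathbf V(\mathbf w(t))|^2ds=\int_{t-\tau}^t\Big|\dot{\mathbf r}(s)-\frac{\mathbf w(t)}\tau\Big|^2ds+\tau\,\Phi'(|\mathbf w(t)|)^2.
$$

Its left side is at most $KJ$, by $\dot{\mathbf r}=\mathbf V(\mathbf w)+\boldsymbol\beta$, the bound $|\mathbf w(s)-\mathbf w(t)|^2\le\tau J$, and (18). Integrating (13) for $y$ from $s$ to $t$ and averaging over $s\in[t-\tau,t]$ gives $\mathcal N(y(t))\le KJ$. The last integral in (19) is also at most $KJ$. Hence

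$$
0\le\mathcal L-\Phi(|\mathbf w|)\le KJ,\qquad\Phi'(|\mathbf w|)^2\le KJ.\tag{22}
$$

It follows that $y\to0$ and, by (17), that $\boldsymbol\beta\to0$. The limit set of $|\mathbf w(t)|$ is connected and lies in the countable set of roots of (9). It is therefore a single root $\ell_*$, and $\mathcal L\to\Phi(\ell_*)$. If $\ell_*=0$, then $\dot{\mathbf r}\to0$.

**Convergence of the direction.** For $\ell_*>0$ we must still exclude a slow, unending rotation of the velocity. Let $p$ be the multiplicity of the root and $\vartheta=1/(p+1)$. Near $\ell_*$ we have $|\Phi-\Phi(\ell_*)|^{1-\vartheta}\le K|\Phi'|$.

The sequence $h_k=\mathcal L(k\tau)-\Phi(\ell_*)$ decreases to zero. For large $k$, Eqs. (21) and (22) give

$$
h_k^{1-\vartheta}\le K\sqrt{h_{k-1}-h_k}.\tag{23}
$$

We claim that

$$
\sqrt{h_{k-1}-h_k}\le K\left(h_{k-1}^\vartheta-h_k^\vartheta\right).\tag{24}
$$

If $h_k>h_{k-1}/2$, concavity gives $h_{k-1}^\vartheta-h_k^\vartheta\ge\vartheta(h_{k-1}-h_k)/(2h_k)^{1-\vartheta}$, and (23) applies. Otherwise $h_{k-1}^\vartheta-h_k^\vartheta\ge(1-2^{-\vartheta})h_{k-1}^{1/2}$, because $\vartheta\le1/2$ and $h_{k-1}\le1$. This proves (24).

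The right side of (24) is summable, and $\int_{(k-1)\tau}^{k\tau}|\dot{\mathbf w}|\,dt\le\sqrt{\tau J(k\tau)}$. By (21), $\dot{\mathbf w}$ is integrable, so $\mathbf w$ converges. For a simple root, including a simple root at zero, (23) makes $h_k$ decay geometrically. By (17), (21) and (22), all the deviations then decay exponentially.

**Result 2.** *Let $\eta\le\eta_0$ and $\eta^2\tau\le\Theta_0$. For every admissible history there is a vector $\mathbf w_*$, whose length solves (9), such that*

$$
\dot{\mathbf r}(t)\to\mathbf w_*/\tau,\qquad\|T_{\mathbf r(t)}u(t)-W(\mathbf w_*)\|\to0.
$$

*The convergence is exponential if $\tau V'(|\mathbf w_*|)\ne1$.*

Sustained breathing, zigzag, circular and chaotic motions near the LS are thus impossible in this range. The statement includes the bifurcation points themselves.

## 5. Stability and threshold of motion

We keep the conditions of Result 2. Let $\ell_*$ be an isolated root of (9). This is automatic unless $\ell_*=0$ and $\tau V'(0)=1$. Consider the family of LS with this lag and with all positions and directions. We call it stable if the segments $u|_{[t-\tau,t]}$ remain as close to the family as we wish, in $C([-\tau,0],H^2)$, whenever the history is close enough to it. For such histories (15) holds from $t=0$.

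Suppose first that $\ell_*$ is a local minimum of $\Phi$, necessarily a strict one. Given $\varepsilon>0$, continuous dependence shows that for sufficiently close histories $|\mathbf w(2\tau)|$ is near $\ell_*$ and $\mathcal L(2\tau)<\Phi(\ell_*)+\varepsilon$. Since $\Phi(|\mathbf w|)\le\mathcal L$ and $\mathcal L$ does not increase, $|\mathbf w|$ stays near $\ell_*$. It follows that

$$
\mathcal L-\Phi(|\mathbf w|)\le\varepsilon,\qquad\int_{2\tau}^\infty\mathcal D\,dt\le16\varepsilon.
$$

The first bound controls $y$ and the deviation of $\mathbf r$ from uniform motion on each delay interval. The second controls the variation of $\mathbf w$ on that interval. The family is therefore stable. By Result 2, the lag tends to $\ell_*$.

Suppose next that $\ell_*$ is not a local minimum. Choose $\ell$ arbitrarily near $\ell_*$ with $\Phi(\ell)<\Phi(\ell_*)$. As the history, take the profile $W(\ell\mathbf e_1)$ carried along the path $\mathbf r=t\ell\mathbf e_1/\tau$, and extend this path to $[-2\tau,0]$. Then $y=0$ and $\mathbf w=\ell\mathbf e_1$ on $[-\tau,0]$, so $\mathcal L(0)=\Phi(\ell)$.

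The derivation of (20) uses the evolution equation only at the current time, and it allows jumps in $\dot{\mathbf r}$. It therefore applies from $t=0$. The lag must converge to a root with a lower value of $\Phi$. All other roots lie at least a fixed distance from $\ell_*$, so the family is unstable.

**Result 3.** *Let $\eta\le\eta_0$ and $\eta^2\tau\le\Theta_0$. The LS belonging to an isolated root $\ell_*$ is nonlinearly stable if and only if $\ell_*$ is a local minimum of $\Phi$. In particular, it is stable for $\tau V'(\ell_*)<1$ and unstable for $\tau V'(\ell_*)>1$.*

Along a moving branch, $d\tau/d\ell=(1-\tau V')/V$. The stable parts of the branch are therefore those on which the lag grows with the delay.

If $\Phi'$ is negative at some $\ell>0$, then $\Phi$ has a minimum to the right of that point. A stable moving LS thus exists whenever

$$
\tau\sup_{\ell>0}\frac{V(\ell)}\ell=\eta\tau\left[\sup_{\ell>0}\frac{F(\ell)}\ell+O(\eta)\right]>1.\tag{25}
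$$

If the left side is less than one, zero is the only root of (9), and every admissible solution comes to rest. Equation (25) is therefore the threshold of motion. The criterion of [5,6] replaces the supremum by the limit $\ell\to0$, and it marks the loss of stability of the resting LS.

The two thresholds can differ qualitatively. Write $F=F_c\cos\varphi+F_s\sin\varphi$, and assume the nondegeneracy condition $cf\ne ag$. By (11), there is a phase $\varphi_0$ at which $F'(0)=0$ and $F'''(0)>0$, so that $F$ is positive somewhere. On an open interval of phases to one side of $\varphi_0$, it remains positive somewhere while $F'(0)<0$. These phases lie in the range identified as stabilizing in [6], and for small $\eta$ the resting LS is indeed stable. Nevertheless, by (25), it coexists with a stable moving LS once $\eta\tau$ exceeds a constant.

Similarly, suppose that $F$ is positive at $k$ points of $(0,\infty)$ separated by points where it is negative. For large $\eta\tau$ and small $\eta$, the derivative $\Phi'$ has the opposite signs at these points. At least $k$ different stable speeds then coexist.

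## 6. Instability of straight motion at long delay

We now examine delays of order $\eta^{-2}$. Fix a phase and a point $\ell_0>0$ with $F(\ell_0)=0$ and $F'(\ell_0)<0$. A suitable phase exists for every $\ell_0$ at which $F_cF_s'-F_sF_c'\ne0$. If $cf\ne ag$, this includes all small $\ell_0$.

Let $\tau=\Theta/\eta^2$, with $\Theta>0$ fixed and $\eta\to0$. By (8), Eq. (9) has a root $\ell_*=\ell_0+O(\eta)$ with $V'(\ell_*)=\eta F'(\ell_0)+O(\eta^2)$. This root is a minimum of $\Phi$. Perturbations $e^{\lambda t}\zeta(\mathbf x-vt\mathbf e_1)$, $\zeta\in H^2$, of the corresponding LS satisfy

$$
\lambda\zeta=(A+\eta\chi BT_{\ell_*\mathbf e_1})\zeta,\qquad\chi=1-e^{-\lambda\tau}.\tag{26}
$$

Let $\operatorname{Re}\lambda\ge0$. Then $|1-\chi|\le1$, so the operator in (26) differs from $L+v\partial_1$ by a bounded operator of norm $O(\eta)$ on $H^2$. The function $\zeta$ is smooth by elliptic regularity. Apply $\Pi$ to (26), pair with $\Pi\zeta$ in the Hermitian extension of $\mathcal N$, and take the real part. This gives $\|\Pi\zeta\|\lesssim\eta\|\zeta\|$. Applying $P$ then gives $|\lambda|\lesssim\eta$.

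It therefore suffices to study the small eigenvalues of $A+\epsilon BT_{\ell_*\mathbf e_1}$. This operator differs from $L$ by $O(\eta+|\epsilon|)$ as a map from $H^2$ to $L^2$, and it preserves parity in $x_2$. In each parity class, zero is an isolated simple eigenvalue of $L$. Analytic perturbation theory [15] gives exactly one small eigenvalue in each class: $\lambda_\parallel(\epsilon)$ in the even class and $\lambda_\perp(\epsilon)$ in the odd class. Both are analytic and bounded in a disc independent of $\eta$.

Both vanish at $\epsilon=0$, since $A\partial_jW=0$. Pairing (7) with the adjoint null vectors of $A$ gives their slopes exactly:

$$
\eta\lambda_\parallel'(0)=V'(\ell_*),\qquad\eta\lambda_\perp'(0)=V(\ell_*)/\ell_*=1/\tau.
$$

As $\eta\to0$, the operator tends to $L+\epsilon BT_{\ell_0\mathbf e_1}$. Hence $\lambda_\perp''(0)/2$ tends to the second order coefficient

$$
\kappa=-\left\langle\Psi_2,\;BT_{\ell_0\mathbf e_1}L^{-1}\Pi\,BT_{\ell_0\mathbf e_1}\partial_2S\right\rangle.\tag{27}
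$$

In the even class, (26) reduces to $\lambda=V'(\ell_*)\chi+O(\eta^2|\chi|^2)$. Since $\operatorname{Re}\chi\ge|\chi|^2/2$ and $F'(\ell_0)<0$, the condition $\operatorname{Re}\lambda\ge0$ forces $\chi=\lambda=0$.

In the odd class, put $s=\lambda\tau$ and $\sigma=\kappa\Theta$. Then (26) reduces to $s=\chi+[\sigma+o(1)]\chi^2$. The roots with $\operatorname{Re}s\ge0$ are uniformly bounded. After division by $s^2$, the characteristic function converges locally uniformly to the entire function

$$
H(s)=\frac{s-(1-e^{-s})-\sigma(1-e^{-s})^2}{s^2},\qquad H(0)=\frac12-\sigma.\tag{28}
$$

By Hurwitz's theorem, it remains to locate the zeros of $H$.

At $\sigma=0$ there are none with $\operatorname{Re}s\ge0$, because $|1-e^{-s}|<|s|$ there for $s\ne0$. Zeros in this half-plane satisfy $|s|\le2+4|\sigma|$, so they can enter it only through the imaginary axis. A zero at the origin requires $\sigma=1/2$. For every $\sigma>1/2$ there is a positive zero, since $H(0)<0$ and $H(s)>0$ for large $s$.

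For $s=i\omega\ne0$, the real and imaginary parts of $H=0$ give

$$
2\sigma\cos\omega=1,\qquad2\sigma\sin\omega=\omega.
$$

Thus $\tan\omega=\omega$ and $2|\sigma|=\sqrt{1+\omega^2}$. The smallest positive solution is $\omega_1\approx4.493$, and it has $\sigma<0$. Each such zero is simple, and implicit differentiation gives

$$
\frac{ds}{d\sigma}=\frac{1-e^{-i\omega}}{i\omega},\qquad\operatorname{Re}\frac{ds}{d\sigma}=\frac1{2\sigma}.
$$

All these crossings are therefore to the right as $|\sigma|$ increases.

**Result 4.** *Fix $\Theta=\eta^2\tau$ and let $\eta$ be sufficiently small. The moving LS with lag near $\ell_0$ has no nonzero eigenvalue with $\operatorname{Re}\lambda\ge0$ if*

$$
-\tfrac12\sqrt{1+\omega_1^2}<\kappa\,\eta^2\tau<\tfrac12.\tag{29}
$$

*If $\kappa\eta^2\tau$ lies outside the closure of this interval, the LS has an exponentially growing mode that is odd in the coordinate transverse to the motion.*

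At the upper boundary the critical eigenvalue is real and corresponds to a bending of the trajectory. At the lower boundary, approximately $-2.30$, the critical mode is a transverse oscillation with period $2\pi\tau/\omega_1\approx1.40\,\tau$. These instabilities of a moving LS are related to the modulational instability of a resting LS [7,8], which also originates in the translational mode.

Whenever $\kappa\ne0$, a minimum of $\Phi$ becomes linearly unstable at a finite value of $\eta^2\tau$. In that case the order $\eta^{-2}$ of the delay range in Result 3 is the largest on which $\Phi$ can decide linear stability.

## 7. Conclusion

We have determined the long-time behavior of a two-dimensional LS in a VCSEL with weak delayed feedback. Equation (9) gives all nearby uniformly moving LS at every delay, and it contains the threshold and square root law of [5,6] as its small-lag limit. For $\eta^2\tau\le\Theta_0$, the functional (19) forces every admissible solution to approach rest or a constant velocity. The minima of (10) give the stable states, and (25) gives the threshold of motion. At delays of order $\eta^{-2}$, straight motion with lag near a zero of $F$ loses linear stability at the boundaries of (29).

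The results assume the linear stability (2) of the feedback-free LS. The coexistence and long-delay statements have the additional hypotheses given with them. We have not evaluated $\eta_0$, $\Theta_0$, $F$ or $\kappa$ for a particular device, and we do not claim that the simulations of [6] lie in the proved range. Both $F$ and $\kappa$ can be computed from the feedback-free problem alone.

## References

1. S. Barland et al., Nature **419**, 699 (2002).
2. F. Pedaci et al., Appl. Phys. Lett. **92**, 011101 (2008).
3. M. Tlidi, A. G. Vladimirov, D. Pieroux, and D. Turaev, Phys. Rev. Lett. **103**, 103904 (2009).
4. S. V. Gurevich and R. Friedrich, Phys. Rev. Lett. **110**, 014101 (2013).
5. A. Pimenov, A. G. Vladimirov, S. V. Gurevich, K. Panajotov, G. Huyet, and M. Tlidi, *Delayed feedback control of self-mobile cavity solitons*, arXiv:1307.0296.
6. A. G. Vladimirov, A. Pimenov, S. V. Gurevich, K. Panajotov, E. Averlant, and M. Tlidi, *Cavity solitons in vertical-cavity surface-emitting lasers*, arXiv:1408.4667.
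7. D. Puzyrev, A. G. Vladimirov, S. V. Gurevich, and S. Yanchuk, Phys. Rev. A **93**, 041801(R) (2016).
8. T. Schemmelmann, F. Tabbert, A. Pimenov, A. G. Vladimirov, and S. V. Gurevich, *Delayed feedback control of self-mobile cavity solitons in a wide-aperture laser with a saturable absorber*, arXiv:1704.08869.
9. F. Tabbert, C. Schelte, M. Tlidi, and S. V. Gurevich, *Delay-induced depinning of localized structures in a spatially inhomogeneous Swift–Hohenberg model*, arXiv:1611.10256.
10. R. A. Kopp and S. H. L. Klapp, *Persistent motion of a Brownian particle subject to repulsive feedback with time delay*, arXiv:2210.03182.
11. V. Holubec and F. Cichos, *Feedback control and delayed interactions in active matter*, arXiv:2603.17894.
12. K. L. Cooke and J. A. Yorke, Math. Biosci. **16**, 75 (1973).
13. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
14. S. Łojasiewicz, *Ensembles semi-analytiques* (IHES, 1965); L. Simon, Ann. of Math. **118**, 525 (1983).
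15. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.
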